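\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
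\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting integral points on toric varieties by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Santens' asymptotic formula for integral points of bounded height on toric varieties over number fields. The formula was stated for all big divisors. We show by an explicit surface over $\Q(\sqrt2)$ that it is false in this generality, and we prove it for exactly those divisors for which it is true. They include all big and nef divisors. For every big divisor we obtain the order of magnitude, and the formula on logarithmic average. The proof rests on one Euler product and on Hecke's equidistribution theorem for ideals.
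\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth proper toric variety of positive dimension over a number field $F$, with open torus $T$. Fix a divisor $D\subset X\setminus T$, an integral model $\cU$ of $U:=X\setminus D$, and a height $H$ attached to a big divisor $L$ on $X$. The integral version of Manin's problem asks for the growth of
\[
\cN(B):=\#\{x\in T(F)\cap\cU(\cO_F): H(x)\le B\}.
\]

For $D=\emptyset$ this was determined by Batyrev and Tschinkel \cite{BT95,BT96,BT98}. Chambert-Loir and Tschinkel \cite{CLTtoric} took up the integral case, and Wilsch \cite{Wil} found that their power of $\log B$ can be wrong. Santens then gave a new treatment by harmonic analysis on universal torsors. His main theorem \cite[Thm.~1.1]{San} states that if $\overline F[U]^\times=\overline F^\times$ and $T(F)\cap\cU(\cO_F)\ne\emptyset$, then
\begin{equation}\label{eq:asymp}
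\cN(B)\sim cB^a(\log B)^{b-1}
\end{equation}
for some $a,c>0$ and some integer $b\ge1$.

Our aim is a short proof of \eqref{eq:asymp}. It cannot be proved for all big $L$, because in that generality it is false (Theorem \ref{thm:example}). We prove it for exactly those triples $(X,D,L)$ for which it is true. The exceptions are caused by certain Hecke characters of $T$, and we call them \emph{resonant} (Definition \ref{def:resonant}).

\begin{theorem}\label{thm:main}
Assume that $\overline F[U]^\times=\overline F^\times$, that $L$ is big and that $T(F)\cap\cU(\cO_F)\neq\emptyset$. Let $a>0$ and $b\geq 1$ be the invariants of $(X,D,L)$ in Definition \ref{def:ab}.
\begin{enumerate}
\item For every height $H$ attached to $L$ we have $\cN(B)\asymp B^a(\log B)^{b-1}$ as $B\to\infty$, and the following limit exists and is positive:
\[
c:=\lim_{Y\to\infty}\frac1{\log Y}\int_2^Y\frac{\cN(B)}{B^a(\log B)^{b-1}}\frac{dB}{B}.
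\]
\item If $(X,D,L)$ is not resonant then \eqref{eq:asymp} holds for every such $H$. This is the case if $L$ is nef, if $L=-K_X-D$, if $D=\emptyset$, or if $T$ is split and $F$ has only one archimedean place.
\item If $(X,D,L)$ is resonant then there is a height attached to $L$ for which \eqref{eq:asymp} fails for every choice of the three constants.
\end{enumerate}
\end{theorem}

\subsection{Further results}
The exponents $a$ and $b$ have the usual description by effective cones (Remark \ref{rem:geometry}), and $c$ is given by adelic volumes, see \eqref{eq:volume} and \S\ref{sec:unsmooth}. Both come from a formula for a smoothed count which holds for every big $L$ (Theorem \ref{thm:local}). Its leading coefficient is an almost periodic function of $\log B$. For an individual height, \eqref{eq:asymp} holds if and only if these coefficients are constant (Proposition \ref{prop:unsmooth}). We also recover the log anticanonical count near a single face of the Clemens complex (Corollary \ref{cor:face}).

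The following counterexample is verified in \S\ref{sec:example} by a direct computation, which can be read independently of the rest of the paper.

\begin{theorem}\label{thm:example}
Let $F=\Q(\sqrt2)$, let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(\infty,0)$, and let $U$ be the affine plane with its standard model. Let $L$ be the pullback of $\cO(2,2)$ minus three times the exceptional curve, with the height
\[
H(x,y)=\prod_v\frac{\max(1,|x|_v)^2\max(1,|y|_v)^2}{\min\big(\max(1,|x|_v),\max(1,|y|_v^{-1})\big)^3}.
\]
Then $L$ is big, and \eqref{eq:asymp} holds for no choice of $a$, $b$ and $c>0$.
\end{theorem}

\subsection{Methods}
Linear programming duality tells us which toric coordinates of a typical point are large. We write the function to be summed over $T(F)$ as the convolution of a rapidly decaying function with a simple measure, made of one unrestricted ideal or one real number for each large coordinate. A single absolutely convergent Euler product absorbs the bad places, the coprimality conditions and the remaining ideals. Hecke's theorem then replaces the simple measure by Haar measure on a closed subgroup of $T(\A_F)\times\R$.

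All big divisors are handled at once, and faces with an analytic obstruction need no separate treatment. We use no torsors, Galois cohomology, Poisson summation, Fourier transforms of heights, growth estimates for $L$-functions or contour shifts. We obtain no error term, and we do not rewrite the constant in terms of Brauer groups as is done in \cite{San}.

Several of the ideas are taken from earlier work. Localising by a partition of unity at infinity, separating the coordinates according to the adjoint divisor, and enlarging a Weil restriction torus at the archimedean places all follow Santens \cite{San}, who builds on \cite{BT96,CLTigusa,Wil}. Our Euler product is a group algebra form of the comparison with Hecke $L$-functions in \cite{BT95,BT98} and of the M\"obius inversion in \cite{Sal}. Linear programming duality was used for toric counting problems by Pieropan and Schindler \cite{PS}. Counting in translated boxes of heights was proposed by Peyre \cite{Pey} and carried out for toric varieties in \cite{DT,Bon}.

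The closest work in method is that of Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT}. They separate one ideal sum per boundary divisor, treat translated boxes by automorphic characters, and integrate over a slice of the dual effective cone. Their Theorems 1 and 2 concern rational points and the anticanonical height, and they point out that integral points require a separate analysis.

\subsection{Conventions and notations}
We write $\Gamma$ for the absolute Galois group of $F$. For each place $v$ we fix an extension to $\overline F$ of the normalised absolute value $|\cdot|_v$, with decomposition group $\Gamma_v$. The residue field at a finite place has $q_v$ elements, and $F_\infty:=\prod_{v\mid\infty}F_v$. An adelic point $x$ has components $x_\fin$ and $x_\infty$. As in \cite{San}, heights come from adelic metrics which are continuous at the archimedean places and locally constant at the finite ones. Characters of topological groups are continuous and unitary.

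A continuous function on a compact abelian group, restricted to a one-parameter subgroup, is \emph{almost periodic}. Such a function has a mean value, and it vanishes if it tends to $0$ at $+\infty$. If it is non-negative and non-zero, then its mean is positive and it exceeds a positive constant somewhere in every interval of a certain fixed length.

\section{Preliminaries}
\subsection{Number fields}
Let $k$ be a number field. We fix a uniformiser $\varpi_w$ at each finite place $w$, and use these to regard non-zero integral ideals $\fa$ as ideles. Our analytic input is the following classical theorem of Dedekind and Hecke \cite[Ch.~VI \S3, Ch.~XV \S5]{Lang}.

\begin{theorem}\label{thm:Hecke}
We have $\#\{\fa:\Nm\fa\le Y\}\sim\zeta_k^*(1)Y$, where $\zeta^*_k(1)$ is the residue of $\zeta_k$ at $1$. If $\chi$ is an idele class character which is non-trivial on the ideles of norm $1$, then $\sum_{\Nm\fa\le Y}\chi(\fa)=o(Y)$.
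\end{theorem}

\subsection{Tori}
We refer to \cite{Ono} and \cite[\S1]{BT95} for the following facts. Let $M$ and $N$ be the character and cocharacter lattices of $T_{\overline F}$, and let $\overline n$ denote the average of the $\Gamma$-orbit of $n\in N_\R$. Define
\[
\log_v:T(F_v)\to N_\R^{\Gamma_v},\qquad\langle m,\log_vx\rangle=-\log|m(x)|_v\quad(m\in M).
\]
This is a proper homomorphism whose kernel is the maximal compact subgroup $T(\cO_v)$. For finite $v$ its image is a lattice, equal to $(\log q_v)N^{\Gamma_v}$ for almost all $v$. For archimedean $v$ it has the section $\exp_v$ given by $m(\exp_vn)=e^{-\langle m,n\rangle/[F_v:\R]}$. The subgroup $T(F)\subset T(\A_F)$ is discrete, and
\[
\deg:T(\A_F)/T(F)\to N_\R^\Gamma,\qquad x\mapsto\sum_v\overline{\log_vx_v}
\]
is a proper homomorphism.

\subsection{Toric varieties}
Let $\Sigma$ be the fan of $X$. A ray $\rho$ has a primitive generator $n_\rho$ and a divisor $D_\rho$. Let $R$ be the set of rays with $D_\rho\not\subset D$, and let $|\Sigma_U|$ be the union of the cones whose rays lie in $R$. The hypothesis $\overline F[U]^\times=\overline F^\times$ says that $R$ spans $N_\R$.

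Write $L\sim_\Q\sum_\rho\lambda_\rho D_\rho$ with $\Gamma$-invariant coefficients. Let $\varphi:N_\R\to\R$ be linear on each cone, with $\varphi(n_\rho)=\lambda_\rho$. Then $L$ is big if and only if all $\lambda_\rho$ can be chosen positive, and nef if and only if $\varphi$ is convex \cite{CLS}. The function $\varphi\circ\log_v$ defines a metric on $L$, see \cite[\S2.1]{BT95}. Comparing the given metric and model with the toric ones, we get $H=\prod_vH_v$ on $T(F)$ with the following properties.
\begin{itemize}
\item[(H1)] On $T(F_v)$ we have $\log H_v=\varphi\circ\log_v+O(1)$, with no error for almost all $v$.
\item[(H2)] If $m\in M_\R$ agrees with $\varphi$ on a $\Gamma_v$-stable cone $\sigma_v$, then $\log H_v-m\circ\log_v$ extends continuously to the $F_v$-points of the affine open $X_{\sigma_v}$.
\item[(H3)] For finite $v$, the image of $T(F_v)\cap\cU(\cO_v)$ under $\log_v$ lies within a bounded distance of $|\Sigma_U|$. For almost all $v$ we have $T(F_v)\cap\cU(\cO_v)=\log_v^{-1}|\Sigma_U|$.
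\item[(H4)] For finite $v$, both $H_v$ and $\cU(\cO_v)$ are invariant under an open subgroup $K_v\subset T(\cO_v)$, and $K_v=T(\cO_v)$ for almost all $v$.
\end{itemize}

\subsection{Charts and exponents}\label{sec:charts}
A \emph{chart} is a tuple $\sigma=(\sigma_v)_{v\mid\infty}$ in which $\sigma_v$ is a $\Gamma_v$-stable cone of $\Sigma$. The open sets $X_\sigma:=\prod_vX_{\sigma_v}(F_v)$ cover $X(F_\infty)$. Writing $\sigma_v(1)$ for the set of rays of $\sigma_v$, we put
\[
J_\infty:=\coprod_{v\mid\infty}\sigma_v(1)/\Gamma_v,\qquad J:=R/\Gamma\sqcup J_\infty.
\]
For $j\in J$ let $n_j$ be the average of the $n_\rho$ over the orbit $j$, and $\lambda_j$ the common value of the $\lambda_\rho$. Let $\kappa_j=1$ for $j\in R/\Gamma$ and $\kappa_j=0$ for $j\in J_\infty$. For $t\in\R^J$ define
\[
\delta(t):=\sum_jt_j\overline{n_j},\qquad\lambda(t):=\sum_j\lambda_jt_j,\qquad\kappa(t):=\sum_j\kappa_jt_j,
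\]
and let $\Lambda_\sigma:=\R^J_{\ge0}\cap\ker\delta$. Informally, $t_j$ is the logarithmic norm of the ideal in which a point meets the divisor $j$ or, for $j\in J_\infty$, its logarithmic proximity to that divisor. Then $\delta(t)=0$ is the product formula, $e^{\lambda(t)}$ is the height, and $e^{\kappa(t)}$ counts the choices of ideals.

We also put $p_v(t):=\sum_{j\in\sigma_v(1)/\Gamma_v}t_jn_j$. Every vector of $N_\R^{\Gamma_v}$ lies in the relative interior of a $\Gamma_v$-stable cone, so it has this form for some $\sigma_v$ and some $t_j\ge0$.

\begin{definition}\label{def:ab}
Let $a$ be the least real number such that $\kappa\le a\lambda$ on $\Lambda_\sigma$ for all $\sigma$. Let $\Lambda^0_\sigma$ be the face of $\Lambda_\sigma$ on which $\kappa=a\lambda$. Put $b_\sigma:=\dim\Lambda_\sigma^0$ and $b:=\max_\sigma b_\sigma$. A chart is \emph{dominant} if $b_\sigma=b$. An index $j\in J$ is \emph{large} if $t_j$ does not vanish identically on $\Lambda_\sigma^0$.
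\end{definition}

As $L$ is big, $\lambda$ is positive on $\Lambda_\sigma\setminus\{0\}$, so $a$ is finite. For $i\in R/\Gamma$, writing $-n_i$ in the form $p_v(t)$ gives a point with $\kappa(t)=1$. Hence $a>0$ and $b\ge1$.

\begin{lemma}\label{lem:duality}
For each chart there is an $m\in M_\R^\Gamma$ such that $a\lambda_j+\langle m,n_j\rangle\ge\kappa_j$ for all $j\in J$, with equality if and only if $j$ is large.
\end{lemma}
\begin{proof}
We use strict complementary slackness \cite[\S7.9]{Sch}. It says that if $V\subset\R^J$ is a subspace and a linear form is non-negative on $V\cap\R_{\ge0}^J$, then the form agrees on $V$ with some $\sum e_jt_j$ with $e_j\ge0$, and has a zero $t\in V\cap\R^J_{\ge0}$ with $e_j+t_j>0$ for all $j$. Apply this to $a\lambda-\kappa$ and $V=\ker\delta$. The forms vanishing on $V$ are the $m\circ\delta$ with $m\in M_\R^\Gamma$.
\end{proof}

Let $I\subset R/\Gamma$ and $I_\infty\subset J_\infty$ be the sets of large indices. Let $E\subset R$ and $E_v\subset\sigma_v(1)$ be the corresponding sets of rays. The lemma shows that $E_v\cap R=\emptyset$ and that $\Lambda^0_\sigma=\R_{\ge0}^{I\sqcup I_\infty}\cap\ker\delta$.

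\begin{remark}\label{rem:geometry}
Since $E_v\cap R=\emptyset$, one may compute $a$ and $b$ from the charts with no ray in $R$. These are the faces $\mathbf A$ of the analytic Clemens complex. In the notation of \cite{San}, the space $\R^J/M_\R^\Gamma$ is then $\Pic(X;\mathbf A)_\R$, the classes of $\lambda$ and $\kappa$ are $L$ and $-K_{(X;\mathbf A)}$, and $\Lambda_{\mathbf A}$ is the dual of the effective cone. So $a$ is the largest Fujita invariant of a face, obstructed or not, and $b_{\mathbf A}$ is the codimension of the minimal face of the effective cone containing $K_{(X;\mathbf A)}+aL$.
\end{remark}

Each orbit $i\in I$ defines a finite extension $F_i/F$. Let $\Theta:=\prod_{i\in I}\Res_{F_i/F}\mathbb G_m$, and let $\pi:\Theta\to T$ be given on cocharacters by $\Z[E]\to N$, $\rho\mapsto n_\rho$. A place $w\mid v$ of $F_i$ corresponds to a $\Gamma_v$-orbit in $i$. If $n_w$ is the average of the $n_\rho$ over this orbit, then
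\begin{equation}\label{eq:pi}
\log_v\pi(\theta)=-\log|\theta|_w\cdot n_w\qquad(\theta\in F_{i,w}^\times).
\end{equation}
For $\theta\in\Theta(\A_F)$ put $|\theta|:=\prod_i|\theta_i|$. For $v\mid\infty$ let $T_v\subset T_{F_v}$ be the subtorus whose cocharacters are spanned by $E_v$.

\begin{definition}\label{def:resonant}
A chart is \emph{resonant} if there are a character $\chi$ of $T(\A_F)/T(F)$ and a real number $\xi\ne0$ such that $\chi(\pi(\theta))=|\theta|^{i\xi}$ for all $\theta\in\Theta(\A_F)$ and $\chi$ is trivial on $T_v(F_v)$ for all $v\mid\infty$. The triple $(X,D,L)$ is \emph{resonant} if some dominant chart is.
\end{definition}

\section{Equidistribution}\label{sec:equi}
Fix a chart $\sigma$. We write the group $\cG:=T(\A_F)\times\R$ multiplicatively and put $\utau:=(1,\tau)$. Let $\Deg(x,\eta):=(\deg x,\eta)\in N^\Gamma_\R\times\R$, and let $|g|$ be the length of $\Deg g$ in some fixed norm. For $t\in\R^{J_\infty}$ put $\exp t:=(\exp_vp_v(t))_v\in T(F_\infty)$. On $\cZ:=\Theta(\A_F)\times\R^{I_\infty}$ we define homomorphisms
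\begin{align*}
\ell&:\cZ\to\R^{I\sqcup I_\infty},&(\theta,t)&\mapsto\big((-\log|\theta_i|)_{i\in I},t\big),\\
\psi&:\cZ\to\cG,&(\theta,t)&\mapsto\big(\pi(\theta)\exp t,-\log|\theta|\big).
\end{align*}
Let $\Delta$ be the restriction of $(\delta,\kappa)$ to $\R^{I\sqcup I_\infty}$, and let $W$ be its image. By \eqref{eq:pi} we have $\Deg\circ\psi=\Delta\circ\ell$. Let $\cH\subset\cG$ be the closure of $T(F)\psi(\cZ)$.

Give each tuple of ideals $\fa=(\fa_i)_{i\in I}\in\Theta(\A_F)$ the mass $\Nm\fa^{-1}:=\prod_i\Nm\fa_i^{-1}$. Let $\nu$ be the product of this measure and Lebesgue measure on $\R_{\ge0}^{I_\infty}$. We will evaluate
\[
A_\tau(G):=\sum_{x\in T(F)}\int_\cZ G\big(x\,\utau\,\psi(z)^{-1}\big)\,d\nu(z)
\]
for the following functions.

\begin{definition}
A function $G:\cG\to\C$ is \emph{tame} if $G=\sum_kG_k$, where the $G_k$ are continuous and supported in translates $g_kQ$ of a single compact set $Q$, and $\sum_k\|G_k\|_\infty e^{\varepsilon|g_k|}<\infty$ for some $\varepsilon>0$.
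\end{definition}

Suppose that $b_\sigma\ge1$. The polytope $P:=\{t\in\Lambda^0_\sigma:\kappa(t)=1\}$ contains a point all of whose large coordinates are positive. Hence $\ker\Delta$ has dimension $b_\sigma-1$, and $(0,1)\in W$. Choose Haar measures on $\ker\Delta$ and $W$ whose product is Lebesgue measure, and a continuous homomorphic section $s:W\to\cZ$ of $\Delta\circ\ell$. The closure $\cH^1$ of $\psi(\ker(\Delta\circ\ell))$ in $\cG/T(F)$ is compact because $\deg$ is proper. Therefore
\[
\cH/T(F)=\cH^1\times\psi(s(W)),
\]
and $\Deg^{-1}(W)/\cH$ is a compact group which contains the images of all $\utau$.

Put $\varrho:=\prod_{i\in I}\zeta_{F_i}^*(1)$. Let $\mu$ be the Haar measure on $\cH$ made from the counting measure on $T(F)$, the probability measure on $\cH^1$, and $\varrho\vol(P)$ times the measure on $W$.

\begin{proposition}\label{prop:equi}
Let $G$ be tame and let $\tau\to\infty$. If $b_\sigma=0$ then $A_\tau(G)\to0$. Otherwise the function $g'\mapsto\int_\cH G(gg')\,d\mu(g)$ is bounded and continuous on $\cG$, and
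\[
A_\tau(G)=\tau^{b_\sigma-1}\Big(\int_\cH G(g\utau)\,d\mu(g)+o(1)\Big).
\]
\end{proposition}
\begin{proof}
Each translate of $Q$ contains $O(1)$ points of $T(F)$. If $b_\sigma=0$ then $\cZ$ is trivial and only the $G_k$ with $|g_k|\gg\tau$ contribute, which gives the first claim. Assume now that $d:=b_\sigma-1\ge0$. The translates of $Q$ meet $\cH$ in sets of bounded measure, which gives the boundedness and continuity.

\emph{Reduction to characters.} By Theorem \ref{thm:Hecke}, the measure $\ell_*\nu$ gives mass $O(1)$ to each unit cube. The map $\Delta$ has no non-trivial zero in the positive orthant. So for fixed $C$ the set
\[
P(u):=\{t\in\R_{\geq 0}^{I\sqcup I_\infty}:|\Delta t-u|\le C\}
\]
has diameter $O(1+|u|)$, and it lies within $O(1)$ of a translate of $\ker\Delta$. It is thus covered by $O((1+|u|)^d)$ unit cubes. This gives
\begin{equation}\label{eq:bound}
A_\tau(|G_k|)\ll_Q\|G_k\|_\infty(1+|\tau|+|g_k|)^d.
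\end{equation}
By dominated convergence we may assume that $G$ has compact support.

Both sides of the formula depend only on $\overline G(g):=\sum_{x\in T(F)}G(xg)$. They are $O(\tau^d\|\overline G\|_\infty)$ when $\overline G$ is supported in a fixed compact subset of $\cG/T(F)$. As $\Deg$ is proper on this group, the Stone--Weierstrass theorem reduces us to $\overline G=\chi\cdot(f\circ\Deg)$, where $\chi$ is a character of $\cG/T(F)$ and $f\in C_c(N_\R^\Gamma\times\R)$. Then
\[
A_\tau(G)=\chi(\utau)\int f\big((0,\tau)-\Delta t\big)\,d\nu_\chi(t),\qquad\nu_\chi:=\ell_*\big(\overline{\chi\circ\psi}\cdot\nu\big).
\]

\emph{From sums to integrals.} If $\chi\circ\psi$ is non-trivial on $\ker\ell$, put $\nu'_\chi:=0$. Otherwise $\overline{\chi\circ\psi}=e^{i\xi\circ\ell}$ for a linear form $\xi$, and we put $\nu_\chi':=\varrho e^{i\xi(t)}dt$ on the positive orthant. The measure $\nu_\chi$ is a product of measures on half-lines. By Theorem \ref{thm:Hecke} and partial summation, the value of $\nu_\chi-\nu'_\chi$ on a cube of fixed size tends to $0$ when all coordinates of the cube tend to infinity.

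Tile the orthant by cubes of side $\varepsilon\le 1$. Those meeting $P((0,\tau))$ have total mass $O(\tau^d)$ for $|\nu_\chi|+|\nu'_\chi|$. Replacing the integrand by a constant on each of them costs $\tau^d$ times a quantity which tends to $0$ with $\varepsilon$. There are $O_\varepsilon(\tau^d)$ such cubes. No coordinate vanishes identically on $P$, so only $O_\varepsilon(\tau^{d-1/2})$ of them contain a point with a coordinate below $\sqrt\tau$. We may therefore replace $\nu_\chi$ by $\nu_\chi'$ at a cost of $o(\tau^d)$.

\emph{The integral.} If $\nu'_\chi\ne0$, substitute $t=\tau p-\ell(s(u))$ with $\Delta p=(0,1)$ and $u\in W$. For each $u$, the region $t\ge0$ in the variable $p$ tends to $P$. Hence
\[
A_\tau(G)=\chi(\utau)\varrho\,\tau^d\int_Wf(u)e^{-i\xi(\ell(s(u)))}du\int_Pe^{i\tau\xi(p)}dp+o(\tau^d).
\]
If $\chi$ is non-trivial on $\cH^1$, then $\nu'_\chi=0$ or $\xi$ is non-zero on $\ker\Delta$. So $A_\tau(G)=o(\tau^d)$, in the second case by the Riemann--Lebesgue lemma. The integral over $\cH$ vanishes as well.

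If $\chi$ is trivial on $\cH^1$, then it agrees on $\cH$ with a character that factors through $\Deg$. Absorbing that character into $f$, we may assume that $\chi$ is trivial on $\cH$, so that $\xi=0$. Both sides then have the main term $\chi(\utau)\varrho\vol(P)\tau^d\int_Wf$.
\end{proof}

\section{Counting}\label{sec:counting}
\subsection{Set-up}
For a real-valued $\Phi\in C_c(X(F_\infty)\times\R)$ consider the smoothed count
\[
S_\Phi(\tau):=\sum_{x\in T(F)\cap\cU(\cO_F)}H(x)^{-a}\,\Phi\big(x,\tau-a\log H(x)\big).
\]
In this section we fix a chart $\sigma$ and assume that $\Phi$ is supported in $X_\sigma\times\R$.

Take $m$ as in Lemma \ref{lem:duality}. Replace $H_v$ by $H_v^ae^{m\circ\log_v}$ and $\lambda_\rho$ by $a\lambda_\rho+\langle m,n_\rho\rangle$. This preserves (H1)--(H4), and it replaces $H$ by $H^a$ by the product formula. We may thus assume that $a=1$ and that
\begin{equation}\label{eq:normal}
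\lambda_j\ge\kappa_j\text{ for all }j\in J,\text{ with equality if and only if $j$ is large.}
\end{equation}

Put $K:=\prod_{v\nmid\infty}K_v$ and $H_\infty:=\prod_{v\mid\infty}H_v$. Let $\mathbf 1_\cU$ be the indicator function of $\prod_{v\nmid\infty}\cU(\cO_v)$. Define two functions on $\cG$ by
\begin{align*}
\cF(x,\eta)&:=\mathbf 1_\cU(x_\fin)H(x)^{-1}\Phi\big(x_\infty,\eta-\log H(x)\big),\\
\cF_0(x,\eta)&:=\mathbf 1_K(x_\fin)H_\infty(x_\infty)^{-1}\Phi\big(x_\infty,\eta-\log H_\infty(x_\infty)\big).
\end{align*}
Then $S_\Phi(\tau)=\sum_{x\in T(F)}\cF(x,\tau)$. We will write this sum in the form $A_\tau(G)$.

\subsection{Finite places}
Consider formal sums $\sum c_\gamma[\gamma]$ with $\gamma\in(T(\A_{F,\fin})/K)\times\R$. Those for which $\|\sum c_\gamma[\gamma]\|:=\sum|c_\gamma|e^{\varepsilon|\gamma|}$ is finite form a commutative Banach algebra. It acts on bounded $K$-invariant functions on $\cG$ by $([\gamma]*G)(g):=G(g\gamma^{-1})$, and this action preserves tameness. For a finite place $v$ put
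\[
\alpha_v:=\sum_{x\in(T(F_v)\cap\cU(\cO_v))/K_v}\frac{[x,\log H_v(x)]}{H_v(x)},\qquad
\beta_v:=\alpha_v\prod_{w\mid v}\Big(1-\frac{[\psi(\varpi_w)]}{q_w}\Big),
\]
where $w$ runs over the places above $v$ of all the fields $F_i$ with $i\in I$.

\begin{lemma}\label{lem:Euler}
If $\varepsilon>0$ is small enough, then $\|\alpha_v\|<\infty$ and $\|\beta_v-1\|\ll q_v^{-1-\varepsilon}$ for all finite $v$. In particular, $\beta:=\prod_v\beta_v$ converges.
\end{lemma}
\begin{proof}
By \eqref{eq:normal} we have $\lambda_\rho\ge1$ on $R$, so $\varphi(n)\gg|n|$ on $|\Sigma_U|$. By (H1) and (H3), the term of $\alpha_v$ indexed by $x$ has norm $O(H_v(x)^{-1+C\varepsilon})$ for a fixed $C$. These norms decay exponentially in $|\log_vx|$, so $\|\alpha_v\|<\infty$.

For almost all $v$ the terms are indexed by $n\in N^{\Gamma_v}\cap|\Sigma_U|$, and $H_v=q_v^{\varphi(n)}$. As $X$ is smooth, each such $n$ is a non-negative integral combination of the $n_\rho$ in one cone. The term $n=0$ is $1$. By \eqref{eq:pi}, the terms $n=n_\rho$ with $\rho\in E$ fixed by $\Gamma_v$ add up to
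\[
\alpha_v':=q_v^{-1}\sum_{w\mid v,\ q_w=q_v}[\psi(\varpi_w)].
\]
Since $\lambda_\rho>1$ on $R\setminus E$, all other $n$ have $\varphi(n)\ge1+\varepsilon_0$ for a fixed $\varepsilon_0>0$. Their total norm is $O(q_v^{-(1-C\varepsilon)(1+\varepsilon_0)})$. For small $\varepsilon$ we conclude that
\[
\beta_v=\big(1+\alpha_v'+O(q_v^{-1-\varepsilon})\big)\big(1-\alpha_v'+O(q_v^{-1-\varepsilon})\big)=1+O(q_v^{-1-\varepsilon}).\qedhere
\]
\end{proof}

By unique factorisation of ideals we have $\prod_v\alpha_v=\beta\sum_\fa\Nm\fa^{-1}[\psi(\fa)]$. Here the sums and products converge absolutely if $[x,\eta]$ is given the weight $e^{-\eta}$, because the $\eta$ which occur are bounded below and $\sum\Nm\fa^{-2}<\infty$. As $H_\infty$ is bounded below on the support of $\Phi$, the function $\cF_0$ is bounded and vanishes for sufficiently negative $\eta$. So $\cF_0(x,\eta)\ll e^\eta$, and we may apply the identity to $\cF_0$. This gives
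\begin{equation}\label{eq:conv}
\cF=\Big(\prod_v\alpha_v\Big)*\cF_0=\sum_\fa\Nm\fa^{-1}[\psi(\fa)]*\beta*\cF_0.
\end{equation}

\subsection{Infinite places}
Choose a splitting $T(F_\infty)=T'\times\exp(\R^{J_\infty})$, with coordinates $(x',t)$. The coordinates of $X_{\sigma_v}$ are the characters which are non-negative on $\sigma_v$. It follows that the inclusion $T(F_\infty)\subset X_\sigma$ extends to a continuous proper map
\[
\overline T:=T'\times(-\infty,\infty]^{J_\infty}\to X_\sigma.
\]
By (H2), the function $\log H_\infty-\lambda(t)$ extends continuously to $\overline T$. Hence
\begin{equation}\label{eq:Psi}
\cF_0(x,\eta)=\mathbf 1_K(x_\fin)e^{-\lambda(t)}\Psi\big(x',t,\eta-\lambda(t)\big)\qquad\text{with }\Psi\in C_c(\overline T\times\R).
\end{equation}
By \eqref{eq:normal}, $\lambda(t)$ involves only the coordinates $t':=(t_j)_{j\in J_\infty\setminus I_\infty}$, and it has positive coefficients in these.

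Letting all coordinates of $u\in\R^{I_\infty}$ tend to $+\infty$, we define
\[
\cF_0^\flat(g):=\lim\cF_0(g\psi(u)),\qquad\cF^\flat(g):=\lim\cF(g\psi(u)),\qquad\pr(x_\infty):=\lim x_\infty\exp u.
\]
The map $\pr$ is the projection onto the torus orbits $T/T_v$ of the cones spanned by the $E_v$. By (H2), $H_\infty$ extends continuously to these orbits. So $\cF_0^\flat$ and $\cF^\flat$ arise from $\cF_0$ and $\cF$ by replacing $x_\infty$ with $\pr(x_\infty)$. In particular, they are invariant under each $T_v(F_v)$.

Formulas \eqref{eq:Psi} and \eqref{eq:conv} define $\cF_0$ and $\cF$ for any $\Psi\in C_c(\overline T\times\R)$. Call $\Psi$ a \emph{product} if it equals $\Psi'(x',t',\eta)\prod_{j\in I_\infty}\omega_j(t_j)$, where $\Psi'$ is continuous with compact support and each $\omega_j$ is smooth, zero near $-\infty$ and constant near $+\infty$.

\begin{lemma}\label{lem:arch}
If $\Psi$ is a product, then there is a tame $K$-invariant function $G_0$ with
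\[
\cF_0(g)=\int_{\R_{\ge0}^{I_\infty}}G_0(g\psi(u)^{-1})\,du,\qquad\cF^\flat_0(g)=\int_{\R^{I_\infty}}G_0(g\psi(u)^{-1})\,du.
\]
\end{lemma}
\begin{proof}
Define $G_0$ by \eqref{eq:Psi} with each $\omega_j$ replaced by its derivative. Both formulas are then the fundamental theorem of calculus. On the support of $G_0$ the quantities $x'$, $(t_j)_{j\in I_\infty}$ and $\eta-\lambda(t)$ are bounded, and $t'$ is bounded below. Moreover, $G_0$ decays exponentially in $|t'|$. A partition of unity on cubes in the variable $t'$ shows that $G_0$ is tame.
\end{proof}

\subsection{The smoothed count}
For $b_\sigma\ge1$ define
\[
c_0(g'):=\int_{\cH/\psi(\R^{I_\infty})}\cF_0^\flat(gg')\,d\mu(g),\qquad c_\Phi:=\beta*c_0.
\]
Both functions are invariant under $\cH$ and under each $T_v(F_v)$.

\begin{theorem}\label{thm:local}
Let $\tau\to\infty$. If $b_\sigma=0$ then $S_\Phi(\tau)\to0$. Otherwise $c_0$ and $c_\Phi$ are bounded and continuous, the function $\tau\mapsto c_\Phi(\utau)$ is almost periodic, and
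\[
S_\Phi(\tau)=\tau^{b_\sigma-1}\big(c_\Phi(\utau)+o(1)\big).
\]
If $\sigma$ is not resonant, then $c_\Phi(\utau)$ is independent of $\tau$.
\end{theorem}
\begin{proof}
If $\Psi$ is a product, then \eqref{eq:conv} and Lemma \ref{lem:arch} give
\[
\sum_{x\in T(F)}\cF(x,\tau)=A_\tau(\beta*G_0),\qquad c_0(g')=\int_\cH G_0(gg')\,d\mu(g).
\]
So the asymptotics, the boundedness and the continuity follow from Proposition \ref{prop:equi}.

For general $\Psi$, fix a product $\Psi_1\ge0$ which equals $1$ on the support of $\Psi$. By the Stone--Weierstrass theorem, $\Psi$ differs from a linear combination of products by at most $\varepsilon\Psi_1$, for any $\varepsilon>0$. The sum and $c_0$ are linear and monotone in $\Psi$, so the same three conclusions hold for $\Psi$. Almost periodicity follows because $\Deg^{-1}(W)/\cH$ is compact.

If $c_\Phi(\utau)$ is not constant, then some $\utau$ lies outside the closed subgroup generated by $\cH$ and the $T_v(F_v)$. By Pontryagin duality, some character $(x,\eta)\mapsto\chi(x)e^{i\xi\eta}$ with $\xi\ne0$ is trivial on this subgroup. This says exactly that $\sigma$ is resonant.
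\end{proof}

\section{The leading constant}
\subsection{Adelic volumes}
We keep the notation of \S\ref{sec:counting}, with $b_\sigma\geq 1$. Put $\zeta_v:=\prod_{w\mid v}(1-q_w^{-1})^{-1}$. Each $[\psi(\varpi_w)]$ acts trivially on $\cH$-invariant functions, so $\beta_v$ acts on them as $\zeta_v^{-1}\alpha_v$. Letting $S$ exhaust the finite places, we obtain
\begin{equation}\label{eq:volume}
\begin{split}
c_\Phi(\utau)&=\lim_S\Big(\Big(\prod_{v\in S}\zeta_v^{-1}\alpha_v\Big)*c_0\Big)(\utau)\\
&=\lim_S\prod_{v\in S}\zeta_v^{-1}\int_{\cH_S/\psi(\R^{I_\infty})}\cF^\flat(g\utau)\,d\mu(g),
\end{split}
\end{equation}
where $\cH_S\subset\cH$ is defined by $x_v\in K_v$ for the finite $v\notin S$. This has the shape of Peyre's constant. The measure $\mu$ contains the cone volume $\vol(P)$ and the residue $\varrho$, and the rest is a regularised adelic integral of $H^{-a}$ which is concentrated on boundary strata at infinity.

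Fix $x_0\in T(F)\cap\cU(\cO_F)$. Put
\[
\eta_0:=\sum_{v\nmid\infty}\log H_v(x_0),\qquad\gamma_0:=(x_{0,\fin},\eta_0),\qquad\tau_0:=\eta_0+\log H_\infty(\pr x_0).
\]

\begin{lemma}\label{lem:positive}
If $\Phi\ge0$ and $\Phi(\pr x_0,0)>0$, then $c_0(\utau_0\gamma_0^{-1})>0$ and $c_\Phi(\utau_0)>0$.
\end{lemma}
\begin{proof}
The function $\cF_0^\flat$ is continuous, non-negative, and positive at $x_0\utau_0\gamma_0^{-1}$. As $x_0\in\cH$, this gives the first claim.

For the second we discard non-negative terms in \eqref{eq:volume}. At almost all $v$ we have $x_0\in K_v$, and we keep only the terms $1+\alpha'_v$ of $\alpha_v$. They act on $c_0$ as a positive scalar $\zeta_v(1+O(q_v^{-2}))$. At the other places we keep only the term of $x_0$. This gives $c_\Phi(\utau_0)\gg c_0(\utau_0\gamma_0^{-1})$.
\end{proof}

\subsection{Removing the smoothing}\label{sec:unsmooth}
Now let $\Phi\in C_c(X(F_\infty)\times\R)$ be arbitrary. A partition of unity subordinate to the $X_\sigma$ and Theorem \ref{thm:local} give
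\begin{equation}\label{eq:global}
S_\Phi(\tau)=\tau^{b-1}\big(C_\Phi(\tau)+o(1)\big),
\end{equation}
where $C_\Phi$ is a sum of functions \eqref{eq:volume} over the dominant charts. Being almost periodic, $C_\Phi$ is determined by \eqref{eq:global}. So $C_\Phi(\tau)=c_\Phi(\utau)$ if $\Phi$ is supported in a dominant chart. The map $\Phi\mapsto C_\Phi$ is linear and monotone, and it commutes with translations of $\R$. For $\Phi(x,\eta)=\omega(\eta)$ we write $S_\omega$ and $C_\omega$.

\begin{proposition}\label{prop:unsmooth}
Theorem \ref{thm:main}(1) holds. Moreover, \eqref{eq:asymp} holds for some choice of constants if and only if $C_\omega$ is constant for all $\omega\in C_c(\R)$.
\end{proposition}
\begin{proof}
The mean value of $C_\omega$ is a positive translation invariant functional of $\omega$, so it equals $c_1\int\omega$ for some $c_1\ge0$. If $\omega\ge0$ and $\omega(0)>0$, then $C_\omega\ne0$ by Lemma \ref{lem:positive} and monotonicity. Hence $c_1>0$. It also follows that $S_\omega(\tau)\gg\tau^{b-1}$ somewhere in every sufficiently distant interval of a fixed length. As $\cN$ is increasing, this gives $\cN(B)\gg B^a(\log B)^{b-1}$.

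For $\omega_0(\eta):=e^{-\eta}\mathbf 1_{[0,1)}(\eta)$ and $\tau=a\log B$ we have
\[
B^{-a}\cN(B)=\sum_{k\ge0}e^{-k}S_{\omega_0}(\tau-k).
\]
Approximate $\omega_0$ from above and below by continuous functions. We find that $\tau^{1-b}S_{\omega_0}(\tau)$ is bounded on $[1,\infty)$ and has mean value $c_1(1-e^{-1})$. If all $C_\omega$ are constant, then it converges to this value. Also $S_{\omega_0}(\tau)\ll(1+|\tau|)^{b-1}$ for all real $\tau$, by \eqref{eq:bound}. Summing over $k$ by dominated convergence gives Theorem \ref{thm:main}(1) with $c=a^{b-1}c_1$, and it gives \eqref{eq:asymp} if all $C_\omega$ are constant.

Conversely, if \eqref{eq:asymp} holds then its exponents must be our $a$ and $b$. Partial summation then shows that $\tau^{1-b}S_\omega(\tau)$ converges, so $C_\omega$ is constant.
\end{proof}

Together with Theorem \ref{thm:local}, this proves \eqref{eq:asymp} whenever $(X,D,L)$ is not resonant.

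\subsection{Non-resonant divisors}
\begin{lemma}\label{lem:nonres}
Let $t\in\Lambda_\sigma^0$ be non-zero. The chart $\sigma$ is not resonant if
\begin{enumerate}
\item $\sum_{i\in I}t_in_i$ lies in the span of $E_v$ for some $v\mid\infty$, or
\item $E_v$ lies in the span of $E$ for all $v\mid\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\chi$ and $\xi$ are as in Definition \ref{def:resonant}. For $v\mid\infty$ write $\chi\circ\exp_v=e^{-i\xi m_v}$ with $m_v\in M_\R^{\Gamma_v}$. By \eqref{eq:pi} we have $\langle m_v,n_\rho\rangle=1$ for $\rho\in E$, and we have $\langle m_v,n_\rho\rangle=0$ for $\rho\in E_v$. In case (1), applying $m_v$ gives $\kappa(t)=0$. In case (2), the $m_v$ all restrict to the same $\Gamma$-invariant form on the span of $E$, and applying it to $\delta(t)=0$ again gives $\kappa(t)=0$. But $\kappa(t)=a\lambda(t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
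It remains to check the four listed cases. Let $\sigma$ be dominant and let $t$ lie in the relative interior of $\Lambda_\sigma^0$. If $D=\emptyset$ then all $E_v$ are empty, so Lemma \ref{lem:nonres}(2) applies. If $T$ is split and $F$ has one archimedean place, then $\delta(t)=0$ shows that Lemma \ref{lem:nonres}(1) applies.

For the other two cases we embed the cones of all charts in $\R^{R/\Gamma}\times\prod_{v\mid\infty}N_\R^{\Gamma_v}$ by the coordinates $((t_i),(p_v))$. Their union is the convex cone given by $t_i\ge0$ and $\sum t_in_i+\sum\overline{p_v}=0$. On it we have $\lambda=\sum\lambda_it_i+\sum\varphi(p_v)$. Fix a place $v_0\mid\infty$.

Suppose that $L$ is nef. Then $a\lambda-\kappa$ is convex and non-negative, so its zero set $\bigcup_{\sigma'}\Lambda^0_{\sigma'}$ is convex. This set has dimension $b$, so it has the same span as $\Lambda_\sigma^0$. In the point $t$, replace $p_{v_0}$ by $\sum_v\overline{p_v}=-\sum t_in_i$ and the other $p_v$ by $0$. This does not increase $\lambda$, because $\varphi$ is subadditive and $\Gamma$-invariant. The new point is thus in the zero set, and so in the span of $\Lambda^0_\sigma$. Hence $\sum t_in_i$ lies in the span of $E_{v_0}$, and Lemma \ref{lem:nonres}(1) applies.

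Suppose that $L=-K_X-D$, so that $\lambda_\rho$ is $1$ on $R$ and $0$ elsewhere. Then $\lambda-\kappa$ is the sum of the coordinates $t_j$ for which $j\in J_\infty$ consists of rays in $R$. Transferring each of these to the corresponding orbit in $R/\Gamma$ preserves $\delta$ and gives a point with $\lambda=\kappa$. Thus $a=1$.

Now let $i\in R/\Gamma$. For small $\varepsilon>0$, the vector $p_{v_0}-\varepsilon n_i$ lies in a $\Gamma_{v_0}$-stable cone which contains $p_{v_0}$, and hence contains $E_{v_0}$. Replacing $\sigma_{v_0}$ by this cone gives a chart $\sigma'$ with $\Lambda_\sigma^0\subset\Lambda^0_{\sigma'}$. These cones have the same span, as $\sigma$ is dominant. Add $\varepsilon$ to $t_i$, subtract $\varepsilon n_i$ from $p_{v_0}$, and transfer as above. The result is a point of $\Lambda^0_{\sigma'}$ with positive $i$-th coordinate, so $i\in I$. Therefore $E=R$. This spans $N_\R$, so Lemma \ref{lem:nonres}(2) applies.
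\end{proof}

The same arguments give the asymptotic formula of \cite[Thm.~1.2]{San}. Let $\mathbf A$ be a face of the analytic Clemens complex, with sets of rays $A_v$, so that $\dim\mathbf A=\#J_\infty-1$. Let $U_{A_v}\subset X_{F_v}$ be the complement of the $D_\rho$ with $\rho\notin R\cup A_v$. The face is \emph{unobstructed} if no non-constant regular function on $U$ extends to every $U_{A_v}$. As in \cite[\S6.1]{San} we assume that $-K_{(X;\mathbf A)}$ is big, meaning that $\kappa>0$ on $\Lambda_{\mathbf A}\setminus\{0\}$.

\begin{corollary}\label{cor:face}
Let $H$ be log anticanonical, let $\mathbf A$ be unobstructed, and let $f\ge0$ be continuous with compact support on $\prod_vU_{A_v}(F_v)$. Then
\[
\sum_{x\in T(F)\cap\cU(\cO_F),\ H(x)\le B}f(x)=(c_f+o(1))B(\log B)^{\rk\Pic U+\dim\mathbf A},
\]
and $c_f>0$ if $f(\pr x_0)>0$ for some $x_0\in T(F)\cap\cU(\cO_F)$.
\end{corollary}
\begin{proof}
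The support of $f$ is covered by the charts with $\sigma_v(1)\subset R\cup A_v$. For these we have $\lambda>0$ and $\kappa\le\lambda$ on $\Lambda_\sigma\setminus\{0\}$. This is all that the proof of Theorem \ref{thm:local} requires of $L$, with $a=1$.

If some index of $\mathbf A$ were not large, then Lemma \ref{lem:duality} would give a non-zero $m\in M_\R^\Gamma$ which is non-negative on $R$ and on every $A_v$. We could take $m$ integral, and it would be an obstruction. So all indices are large, and $b_{\mathbf A}=\#J-\rk M^\Gamma=\rk\Pic U+\dim\mathbf A+1$. Each $\Lambda^0_\sigma$ is a face of $\Lambda_{\mathbf A}$. If it is the whole cone, then $E=R$ and $\sigma$ is not resonant. Now argue as in Proposition \ref{prop:unsmooth} with $\Phi=f\otimes\omega$.
\end{proof}

\subsection{Resonant divisors}
\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\sigma$ be a dominant chart, and let $\chi$ and $\xi$ be as in Definition \ref{def:resonant}. Start with any height, normalised as in \S\ref{sec:counting}, and shrink $K$ so that $\chi$ is trivial on it. The character $\widetilde\chi(x,\eta):=\chi(x)e^{i\xi\eta}$ is trivial on $\cH$, on $K$ and on the $T_v(F_v)$. Put $\tau_1:=\tau_0+\pi/\xi$.

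Let $V=\prod V_v\subset X_\sigma$ be a small compact neighbourhood of $\pr x_0$. Let $\omega\ge0$ be supported near $0$, with $\omega(0)>0$. Choose continuous functions $0\le\Phi^-\le\mathbf 1_V\otimes\omega\le\Phi^+$ supported near $(\pr x_0,0)$, with $\Phi^-(\pr x_0,0)>0$. For $\Phi^+$, the values of $\widetilde\chi$ on the support of $\cF_0^\flat$ are close to $\widetilde\chi(\utau_0\gamma_0^{-1})$. On the coset $\cH\utau_1\gamma_0^{-1}$ the character takes the opposite value. So $c_0(\utau_1\gamma_0^{-1})=0$ for $\Phi^+$, while $c_0(\utau_0\gamma_0^{-1})>0$ for $\Phi^-$ by Lemma \ref{lem:positive}.

For $v$ in a large finite set $S$ of finite places, multiply $H_v$ by a large power of $q_v$ outside $x_0K_v$. This does not change $c_0$. It makes $\prod_{v\in S}\alpha_v$ arbitrarily close to a positive multiple of $[\gamma_0]$, and $\prod_{v\notin S}\beta_v$ is close to $1$. We may therefore assume that $C_{\Phi^-}(\tau_0)>C_{\Phi^+}(\tau_1)$.

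Finally, let $h=\sum_{v\mid\infty}h_v$, where $h_v\ge0$ is continuous on $X(F_v)$ with zero set $V_v$. The function $C_\omega$ for the height $He^{nh}$ equals $C_{\Phi_n}$ for the height $H$, where
\[
\Phi_n(x,\eta):=e^{-nh(x)}\omega(\eta-nh(x)).
\]
We have $\Phi_n\ll e^{-|\eta|}$ uniformly in $n$, and $\Phi_n\to\mathbf 1_V\otimes\omega$ pointwise. For fixed $\tau$, the functional $\Phi\mapsto C_\Phi(\tau)$ is a measure. It gives mass $O(1)$ to each $X(F_\infty)\times[k,k+1]$, because every $C_\Phi$ is bounded. By dominated convergence, $C_{\Phi_n}(\tau_0)>C_{\Phi_n}(\tau_1)$ for large $n$. By Proposition \ref{prop:unsmooth}, \eqref{eq:asymp} fails for $He^{nh}$.
\end{proof}

\section{A counterexample}\label{sec:example}
\begin{proof}[Proof of Theorem \ref{thm:example}]
The sections of $kL$ are spanned by the monomials in $x^{-1}$ and $y$ of degree at most $2k$ in each variable and of total degree at least $3k$. There are $\gg k^2$ of them, so $L$ is big. The logarithm of the minimum in the formula for $H$ is a local height for the exceptional curve, so $H$ is attached to $L$.

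Let $x,y\in\cO_F=\Z[\sqrt2]$ be non-zero, with real embeddings $x_1,x_2$ and $y_1,y_2$. The finite places contribute $1$ to $H(x,y)$. Put
\[
n:=|y_1y_2|,\qquad r_j:=\max(1,|y_j|^{-1}),\qquad r:=r_1r_2.
\]
As $n\ge1$, at least one of the $r_j$ equals $1$. For $1\le q\le\infty$ let $k_q(z):=\max(z^2,\min(q,|z|^{-1}))$, and note that $k_q(z)\ge k_1(z)=\max(1,z^2)$. Distinguishing the ranges $|x_j|\le1$, $1\le|x_j|\le r_j$ and $r_j\le|x_j|$, we find that the $j$-th local factor of $H$ is $y_j^2r_jk_{r_j}(x_j/r_j)$. The height zeta function is therefore
\[
Z(s):=\sum_{x,y}H(x,y)^{-s}=\sum_yn^{-2s}r^{1-s}V_y(s),
\]
where
\[
V_y(s):=\frac1r\sum_{x\neq 0}k_{r_1}(x_1/r_1)^{-s}\,k_{r_2}(x_2/r_2)^{-s}.
\]

The points $(x_1/r_1,x_2/r_2)$ with $x\in\cO_F$ form a lattice of covolume $\sqrt8/r$. Multiplying $x$ by a suitable unit shows that this lattice has a fundamental domain of diameter $O(r^{-1/2})$. So $V_y(s)$ is a Riemann sum, and for $\Re(s)\ge1$ its integrand is dominated by $k_1(z_1)^{-1}k_1(z_2)^{-1}$. Hence $V_y(s)\ll1$ in this half-plane. As $r\to\infty$ we have, locally uniformly in $s$,
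\[
V_y(s)\to V(s):=\frac1{\sqrt8}\int_\R k_1^{-s}\int_\R k_\infty^{-s}=\frac1{\sqrt8}\cdot\frac{4s}{2s-1}\cdot\frac{6s}{(s+1)(2s-1)}\ne0.
\]

Let $\epsilon:=1+\sqrt2$ be the fundamental unit. Take $s=1+u+i\xi$ with $0<u\le1$ and $\xi\in(2\pi/\log\epsilon)\Z$. Then $|y_j|^{i\xi}$ depends only on the ideal $(y)$, whose generators are the $\pm\epsilon^ky$. Of these, $O(1+\log n)$ have $r=1$. The others form, up to sign, two sequences indexed by $j=1,2$. Along the $j$-th sequence, $r=r_j$ grows geometrically with ratio $\epsilon$, and $r^{-i\xi}=|y_j|^{i\xi}$. So $u$ times the sum of $r^{1-s}V_y(s)$ over the generators is $O(1+\log n)$, and as $u\to0$ it tends to
\[
\frac{2V(1+i\xi)}{\log\epsilon}\big(|y_1|^{i\xi}+|y_2|^{i\xi}\big).
\]
Dominated convergence and Galois conjugation now give
\begin{equation}\label{eq:poles}
\lim_{u\to0^+}uZ(1+u+i\xi)=\frac{4V(1+i\xi)}{\log\epsilon}\sum_{(y)}\frac{|y_1|^{i\xi}}{n^{2+2i\xi}}.
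\end{equation}
As $\Z[\sqrt2]$ is a principal ideal domain, the last series is an absolutely convergent Euler product. So the limit is non-zero for every $\xi\in(2\pi/\log\epsilon)\Z$.

Suppose that \eqref{eq:asymp} holds. Since $Z(s)=s\int_0^\infty\cN(B)B^{-s-1}dB$, the case $\xi=0$ of \eqref{eq:poles} forces $a=b=1$. But $\cN(B)\sim cB$ implies that $uZ(1+u+i\xi)\to0$ for every $\xi\neq0$, which contradicts \eqref{eq:poles}.
\end{proof}

\begin{remark}
In this example $R=\{(1,0),(0,1)\}$. In the dominant charts we have $E=\{(1,0)\}$, and the two sets $E_v$ are $\{(0,-1)\}$ and $\{(-1,1)\}$. The corresponding face is unobstructed. The last assertion of \cite[Lem.~8.1]{San} amounts to condition (2) of Lemma \ref{lem:nonres}, and it fails here. The pair $(X,D)$ is not log Fano, so the example does not contradict \cite[Conj.~6.1]{San}.
\end{remark}

\begin{thebibliography}{CLT10b}
\bibitem[BT95]{BT95} V.~Batyrev and Yu.~Tschinkel, \emph{Rational points of bounded height on compactifications of anisotropic tori}, Internat. Math. Res. Notices (1995), no.~12, 591--635.
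\bibitem[BT96]{BT96} V.~Batyrev and Yu.~Tschinkel, \emph{Height zeta functions of toric varieties}, J. Math. Sci. \textbf{82} (1996), 3220--3239.
\bibitem[BT98]{BT98} V.~Batyrev and Yu.~Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.
\bibitem[Bon24]{Bon} N.~Bongiorno, \emph{Multi-height analysis of rational points of toric varieties}, arXiv:2412.04226.
\bibitem[CLT10a]{CLTigusa} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math. \textbf{2} (2010), 351--429.
\bibitem[CLT10b]{CLTtoric} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Integral points of bounded height on toric varieties}, arXiv:1006.3345.
\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.
\bibitem[DT21]{DT} A.~H.~Demirhan and R.~Takloo-Bighash, \emph{Distribution of rational points on toric varieties: all the heights}, arXiv:2103.15077.
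\bibitem[Lan94]{Lang} S.~Lang, \emph{Algebraic number theory}, 2nd ed., Graduate Texts in Mathematics 110, Springer, 1994.
\bibitem[Ono61]{Ono} T.~Ono, \emph{Arithmetic of algebraic tori}, Ann. of Math. \textbf{74} (1961), 101--139.
\bibitem[Pey21]{Pey} E.~Peyre, \emph{Beyond heights: slopes and distribution of rational points}, in Arakelov geometry and Diophantine applications, Lecture Notes in Math. 2276, Springer, 2021.
\bibitem[PS20]{PS} M.~Pieropan and D.~Schindler, \emph{Hyperbola method on toric varieties}, arXiv:2001.09815.
\bibitem[Sal98]{Sal} P.~Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque \textbf{251} (1998), 91--258.
\bibitem[San23]{San} T.~Santens, \emph{Manin's conjecture for integral points on toric varieties}, arXiv:2312.13914. Numbering refers to the revised version.
\bibitem[Sch86]{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.
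\bibitem[TTT26]{TTT} R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.
\bibitem[Wil22]{Wil} F.~Wilsch, \emph{Integral points of bounded height on a certain toric variety}, arXiv:2202.10909.
\end{thebibliography}
\end{document}
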